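# Soundness of relational logic with framing and hypotheses: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relational region logic of Banerjee, Naumann and Nikouei relates heap-manipulating programs using biprograms, read and write effects, and relational hypotheses. We give a short, self-contained soundness proof, in which linking needs no induction on executions and weaving needs no induction on the weaving relation. The theorem as originally printed is false: the loop rule's side conditions need correction, and the read-effect clause fails under abstract interpretations of relational hypotheses. We give counterexamples and prove what remains. With the corrected loop rule, every derivable judgment satisfies its safety, postcondition and write clauses, and it is valid in the full original sense once its relational hypotheses have been discharged.

## 1 Introduction

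Relational proofs depend on alignment. The logic of Banerjee, Naumann and Nikouei [1], hereafter *the report*, expresses alignments as biprograms and justifies them by two theorems. Semantic consistency connects biprograms with pairs of ordinary programs, and soundness justifies the proof rules.

To see what makes soundness delicate, consider
$$(\mathsf{skip}\mid y:=\mathsf{new}\,K;\ y:=\mathsf{new}\,K)\ ;\ (x:=z\mid y:=\mathsf{null}).$$
A read effect for the left side compares two runs that have the same initial and final states on the right. Two such runs may allocate the same objects in opposite orders. They then differ on the right at the middle semicolon, so the premises of the sequence rule do not apply to them. The other hard rules are weaving, which reorders steps that may fault or diverge, and linking, which replaces a one-step call by a computation.

The report treats weaving with five lemmas, among them an eleven-case rule induction. For linking it points to trace inductions in earlier papers, and for read effects it quotes a lemma proved elsewhere. We prove all the cases directly.

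*First contribution:* We regard a relational hypothesis as a judgment about a call, to be satisfied in an environment that may already contain code. Linking then amounts to extending the environment.

*Second contribution:* One lemma about finite runs justifies weaving and also solves the problem in the example. Read effects then compose because the set of locations where two states disagree can only shrink.

*Third contribution:* We show where the printed theorem fails. For this reason Theorem 4 cannot be a verbatim restatement, and Section 3 accounts for each difference. Semantic consistency is proved as originally stated.

Section 2 recalls the logic, Section 3 examines the claim, and Sections 4 and 5 contain the proofs. No lemma of the report is assumed.

## 2 Background: synopsis of relational region logic

**States and effects.** A state $\sigma$ consists of typed variables and a finite heap without dangling references. The variable $\mathsf{alloc}$ holds the set of allocated references. A ***location*** of $\sigma$ is a variable or a field $o.f$ of an allocated object. State $\tau$ ***succeeds*** $\sigma$ if it retains all objects of $\sigma$ with their types. In that case $written(\sigma,\tau)$ is the set of locations of $\sigma$ whose values differ in $\tau$.

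An effect $\varepsilon$ is a list of items $\mathsf{rd}\,x$, $\mathsf{wr}\,x$, $\mathsf{rd}\,G\text{‘}f$, $\mathsf{wr}\,G\text{‘}f$. Here $G\text{‘}f$ designates the $f$-fields of the objects in region $G$. Region expressions are built from variables, singletons, $\varnothing,\cup,\cap,\setminus$ and images $G\text{‘}f$. Program expressions $E$ read only variables. We use the following notions.

- $rlocs(\sigma,\varepsilon)$ and $wlocs(\sigma,\varepsilon)$ are the locations designated in $\sigma$ by the read and write items.
- $\sigma\to\tau\models\varepsilon$ means that $\tau$ succeeds $\sigma$ and $written(\sigma,\tau)\subseteq wlocs(\sigma,\varepsilon)$.
- $ftpt(F)$ reads the variables and image subexpressions of $F$.
- $\eta$ is ***$P/\varepsilon$-immune*** if $rlocs(\sigma,ftpt(G))\cap wlocs(\sigma,\varepsilon)=\varnothing$ for every $\sigma\models P$ and every $G\text{‘}f$ in $\eta$.

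As in the report, frame conditions have ***framed reads***: along with $\mathsf{rd}\,G\text{‘}f$ they contain $ftpt(G)$.

A ***refperm*** is a type-respecting partial bijection between the allocated references of two states. For a partial bijection $\kappa$, write $v\sim_\kappa\dot v$ if $\kappa$ is defined on all non-null references in the value $v$ and renames $v$ to $\dot v$. On integers and booleans this is equality. Put $\kappa(x)=x$ and $\kappa(o.f)=\kappa(o).f$. The ***disagreement set*** is
$$Dis(\sigma,\dot\sigma,\kappa)=\{\ell\text{ a location of }\sigma\mid \dot\sigma(\kappa\ell)\text{ is undefined, or }\sigma(\ell)\not\sim_\kappa\dot\sigma(\kappa\ell)\}.$$
In these terms, the report's $Agree(\sigma,\dot\sigma,\varepsilon,\kappa)$ says that this set is disjoint from $rlocs(\sigma,\varepsilon)$.

***Allowed dependence***, written $\sigma,\dot\sigma\Rightarrow\tau,\dot\tau\models\varepsilon$, says the following. Each refperm $\kappa$ with $Agree(\sigma,\dot\sigma,\varepsilon,\kappa)$ extends to a refperm $\lambda$ from $\tau$ to $\dot\tau$ such that $Dis(\tau,\dot\tau,\lambda)$ contains only unwritten locations of $\sigma$. In other words, written and fresh locations end up in agreement.

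**Relational formulas.** Satisfaction $\sigma|\sigma'\models_\pi\mathcal P$ is defined relative to a partial bijection $\pi$. The formulas $\triangleleft P$ and $\triangleright P$ assert $P$ on the left and on the right. The formula $F\mathrel{\ddot=}F'$ means $\sigma(F)\sim_\pi\sigma'(F')$. The formula $\diamond\mathcal P$ means that $\mathcal P$ holds after adding to $\pi$ some pairs of allocated references of equal type. There are also heap agreements, connectives and quantifiers. The only reference literal is null, so satisfaction is invariant under renaming the references of a state and renaming $\pi$ accordingly.

A ***$\mathcal P$-pair*** is a pair of states satisfying $\mathcal P$ for some refperm. The projections $\overleftarrow{\mathcal P}$ and $\overrightarrow{\mathcal P}$ are unary formulas true of the left and right states of every $\mathcal P$-pair.

The ***framing judgment*** $\mathcal P\models\eta|\eta'\ \mathsf{frm}\ \mathcal R$ says that $\sigma|\sigma'\models_\pi\mathcal P\wedge\mathcal R$, $Agree(\sigma,\tau,\eta,id)$ and $Agree(\sigma',\tau',\eta',id)$ together imply $\tau|\tau'\models_\pi\mathcal R$.

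**Biprograms.** Commands have the usual small-step semantics, with possibly nondeterministic allocation. A call $m()$ either steps to the body $\mu(m)$ in the environment or takes an outcome from an interpretation $\varphi(m)$. An ***outcome*** is a final state (for biprograms, a final pair) or $\mathsf{fault}$.

A biprogram $CC$ has left and right projections $\overleftarrow{CC}$ and $\overrightarrow{CC}$, obtained by erasing the other side and the alignment guards. It runs on two states and two environments, as follows.

- $(C|C')$ takes steps of $C$ until $C$ is $\mathsf{skip}$, and then steps of $C'$.
- $\lfloor A\rfloor$ steps the atomic command $A$ on both sides, and faults if either side does. In particular, an environment call steps to $(\mu(m)|\mu'(m))$. If $\varphi(m)$ is relational, then $\lfloor m()\rfloor$ instead takes an outcome from $\varphi(m)(\sigma|\sigma')$. No other form can use such a $\varphi(m)$.
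- $\mathsf{let}\ m=(B|B')\ \mathsf{in}\ DD$ binds $m$ on both sides, runs $DD$, and removes the bindings.
- $BB;DD$ runs $BB$ and then $DD$.
- $\mathsf{if}\ E|E'\ \mathsf{then}\ CC\ \mathsf{else}\ DD$ takes the common branch. If the tests differ, it takes an ***alignment fault***.
- $W=\mathsf{while}\ E|E'\bullet\mathcal G|\mathcal G'\ \mathsf{do}\ CC$ steps to $(\overleftarrow{CC}|\mathsf{skip});W$ if $E$ and $\mathcal G$ hold. Otherwise it steps to $(\mathsf{skip}|\overrightarrow{CC});W$ if $E'$ and $\mathcal G'$ hold. Otherwise it steps to $CC;W$ if both tests are true, exits if both are false, and takes an alignment fault if they differ.

Skips are units of sequencing, and $(\mathsf{skip}|\mathsf{skip})$ is the terminated biprogram $\lfloor\mathsf{skip}\rfloor$. All syntax is well typed, called procedures are in scope, and bound procedure names are fresh.

A ***world*** is a triple $w=(\varphi,\mu,\mu')$, where $\mu$ and $\mu'$ bind the same names. Each $\varphi(m)$ gives a nonempty set of outcomes, whose states succeed the initial ones. The world is ***unary*** if no $\varphi(m)$ is relational. In a unary world, no command gets stuck. We write $CC:\sigma|\sigma'\Downarrow o$ if some run in the world at hand has outcome $o$, and likewise for commands. ***Safe*** means that $\mathsf{fault}$ is not an outcome.

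***Weaving***, $CC\hookrightarrow DD$, replaces one split $(C|C')$ in $CC$, other than the pair of bodies in a let, by a biprogram with projections $C$ and $C'$. The report allows five particular replacements; we need only this description.

**Validity.** A relational specification $\mathcal P\approx\!\!>\mathcal Q\,[\varepsilon|\varepsilon']$ imposes four conditions, for every refperm $\pi$ and all $\sigma|\sigma'\models_\pi\mathcal P$.

- (Safety) $\mathsf{fault}$ is not an outcome from $\sigma|\sigma'$.
- (Post) Every outcome $\tau|\tau'$ satisfies $\tau|\tau'\models_\pi\mathcal Q$.
- (Write) Every such outcome satisfies $\sigma\to\tau\models\varepsilon$ and $\sigma'\to\tau'\models\varepsilon'$.
- (Read) Suppose also that $\dot\sigma|\sigma'\models_{\rho;\pi}\mathcal P$ for a refperm $\rho$, and that $\dot\sigma|\sigma'$ has outcome $\dot\tau|\tau'$. Then $\dot\sigma,\sigma\Rightarrow\dot\tau,\tau\models\varepsilon$. The mirror image holds for $\varepsilon'$.

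A unary specification $P\leadsto Q\,[\varepsilon]$ imposes the analogous conditions, with allowed dependence required of any two terminated runs from $P$-states.

A context $\Phi$ assigns specifications to procedure names, and is ***unary*** if all of them are. A ***$\Phi$-interpretation*** gives each procedure nonempty outcome sets that meet its specification, and that equal $\{\mathsf{fault}\}$ outside the precondition. A judgment is ***valid*** if its conditions hold under every $\Phi$-interpretation, starting from empty environments.

**Proof rules.** These are the report's twelve displayed rules. An unchanged context $\Phi$ is omitted, and so is an unchanged effect $[\varepsilon|\varepsilon']$. Let $\varepsilon^+$ abbreviate $\varepsilon,ftpt(E)\mid\varepsilon',ftpt(E')$.

- **rCall.** $\Phi\vdash\lfloor m()\rfloor:\Phi(m)$, for relational $\Phi(m)$.
- **rLink.** For relational specifications $S,T$, from $\Phi,m{:}S\vdash DD:T$ and $\Phi\vdash(B|B'):S$ infer $\Phi\vdash\mathsf{let}\ m=(B|B')\ \mathsf{in}\ DD:T$. The report displays the special case where $\Phi$ is empty and $DD$ is fully aligned.
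- **rEmb.** From $C:P\leadsto Q\,[\varepsilon]$ and $C':P'\leadsto Q'\,[\varepsilon']$, both in the unary part of $\Phi$, infer $(C|C'):\triangleleft P\wedge\triangleright P'\approx\!\!>\triangleleft Q\wedge\triangleright Q'\,[\varepsilon|\varepsilon']$.
- **rEqu.** Replace the commands of a split by unconditionally equivalent ones. Such commands have the same outcomes in every world.
- **rIf.** Suppose $\mathcal P\Rightarrow E\mathrel{\ddot=}E'$. From $CC:\mathcal P\wedge\triangleleft E\wedge\triangleright E'\approx\!\!>\mathcal Q$ and $DD:\mathcal P\wedge\triangleleft\neg E\wedge\triangleright\neg E'\approx\!\!>\mathcal Q$, infer $\mathcal P\approx\!\!>\mathcal Q\,[\varepsilon^+]$ for the conditional biprogram.
- **rIf4.** Infer $\mathcal P\approx\!\!>\mathcal Q\,[\varepsilon^+]$ for a split of two conditionals from four premises. There is one for each split of branches, with the corresponding test values conjoined to $\mathcal P$.
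- **rConseq.** Strengthen the precondition, weaken the postcondition, and pass to effects whose $rlocs$ and $wlocs$ are at least as large at every pair satisfying the premise's precondition.
- **rFrame.** From $CC:\mathcal P\approx\!\!>\mathcal Q$ infer $CC:\mathcal P\wedge\mathcal R\approx\!\!>\mathcal Q\wedge\mathcal R$. This requires $\mathcal P\models\eta|\eta'\ \mathsf{frm}\ \mathcal R$, and that at $(\mathcal P\wedge\mathcal R)$-pairs the reads of $\eta|\eta'$ are disjoint from the writes of $\varepsilon|\varepsilon'$.
- **rLater.** From $CC:\mathcal P\approx\!\!>\mathcal Q$ infer $CC:\diamond\mathcal P\approx\!\!>\diamond\mathcal Q$.
- **rSeq.** From $BB:\mathcal P\approx\!\!>\mathcal R\,[\varepsilon_1|\varepsilon_1']$ and $DD:\mathcal R\approx\!\!>\mathcal Q\,[\varepsilon_2|\varepsilon_2']$ infer $BB;DD:\mathcal P\approx\!\!>\mathcal Q\,[\varepsilon_1,\varepsilon_2|\varepsilon_1',\varepsilon_2']$. Here $\varepsilon_2$ must be $\overleftarrow{\mathcal P}/\varepsilon_1$-immune, and similarly on the right.
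- **rWeave.** From $DD:\mathcal P\approx\!\!>\mathcal Q$ and $CC\hookrightarrow DD$ infer $CC:\mathcal P\approx\!\!>\mathcal Q$. Here $\Phi$ must be unary, $\overleftarrow{DD}$ must terminate or fault from every $\overleftarrow{\mathcal P}$-state, and similarly on the right.
- **rWh.** For the loop $W$ above, infer $W:\mathcal Q\approx\!\!>\mathcal Q\,[\varepsilon^+]$ from
$$\begin{aligned}
(\overleftarrow{CC}|\mathsf{skip})&:\mathcal Q\wedge\mathcal G\wedge\triangleleft E\approx\!\!>\mathcal Q\ [\varepsilon|\,]\\
(\mathsf{skip}|\overrightarrow{CC})&:\mathcal Q\wedge\mathcal G'\wedge\triangleright E'\approx\!\!>\mathcal Q\ [\,|\varepsilon']\\
CC&:\mathcal Q\wedge\neg\mathcal G\wedge\neg\mathcal G'\wedge\triangleleft E\wedge\triangleright E'\approx\!\!>\mathcal Q\ [\varepsilon|\varepsilon'].
\end{aligned}$$
  There are three side conditions.
  1. $\mathcal Q\Rightarrow E\mathrel{\ddot=}E'\vee(\mathcal G\wedge\triangleleft E)\vee(\mathcal G'\wedge\triangleright E')$.
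  2. Both guards are independent of $\pi$, and are framed by $\varepsilon|\varepsilon'$ under $\mathcal Q$.
  3. $\varepsilon$ is $\overleftarrow{\mathcal Q}/\varepsilon$-immune and $\varepsilon'$ is $\overrightarrow{\mathcal Q}/\varepsilon'$-immune.

## 3 Overview of the soundness claim

The report asserts that all its relational rules are sound for validity. There are two obstacles of substance.

**Proposition 1 (read effects).** *Some judgment with a relational hypothesis is derivable by rCall and rSeq, yet violates (Read).*

*Proof.* Let $x,h$ be integer variables, and assume $m:\mathit{true}\approx\!\!>\mathit{true}\,[\varepsilon|\varepsilon]$ with $\varepsilon=\mathsf{rd}\,x,\mathsf{wr}\,x$. Give $m$ the single outcome
$$\sigma[x:=\sigma(h)]\ \big|\ \sigma'[x:=\sigma(h)]\quad\text{if }\sigma(x)=0,\qquad\qquad \sigma\ \big|\ \sigma'[x:=0]\quad\text{otherwise.}$$
This is an interpretation; only (Read) needs checking. On the left, take two runs that agree initially on $x$ and have the same final right state. Either both write nothing on the left, or both start with the same $h$. On the right, fixing $\sigma$ fixes the value assigned to $x$.

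The two rules derive the same specification for $\lfloor m()\rfloor;\lfloor m()\rfloor$. Run this from one right state and two left states, both with $x=0$, one with $h=1$ and one with $h=2$. The final right states coincide, whereas the left runs have written $1$ and $2$ to $x$. ∎

**Proposition 2 (linking).** *Rule rLink does not preserve validity.*

*Proof.* The hypothesis $m:\mathit{true}\approx\!\!>\mathit{false}$ has no interpretation. So under it, $\lfloor\mathsf{skip}\rfloor:\mathit{true}\approx\!\!>\mathit{false}$ is valid. Two diverging bodies meet the specification of $m$. But the linked biprogram terminates. ∎

Thus (Read) must be given up for arbitrary interpretations of relational hypotheses, and an induction on derivations needs a stronger invariant than validity.

Section 2 also incorporates four local repairs.

*Immunity in rWh.* The report states immunity relative to the guards. We state it relative to the invariant, as its authors later did in [2]. The printed version is unsound. Take guards $\triangleleft\mathit{false}$ and $\triangleright\mathit{false}$, which make that condition vacuous. Take test $n>0$ and body $p.f:=v;\ p:=q;\ n:=n-1$ on both sides, with the invariant that $n$ agrees and $p,q$ are non-null. The premises are valid for the effect that reads $p,q,v,n$ and writes $p,n,\{p\}\text{‘}f$. Yet a second iteration writes $q.f$.

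*Independence of guards.* The report explains that guards must not depend on the refperm, since transitions evaluate them without one. It encodes this as $\diamond\mathcal G\Rightarrow\mathcal G$, which is too weak: $\neg(x\mathrel{\ddot=}x)$ satisfies it. We use the intended condition.

*Projection of formulas.* The report uses the fact that a formula implies its projections. However, it has no clause for implication, and its clause for $\forall$ fails when one heap has no object of the quantified class. Any definition with the required property will do, for example one that sends these two forms to $\mathit{true}$.

*A missing transition.* The printed loop is stuck when $E$ is false and $E',\mathcal G,\mathcal G'$ are true, although the report intends some rule always to apply. We allow the right-only step. This only adds runs, and validity is universally quantified over runs. So Theorem 4(b) holds for the printed transitions as well.

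## 4 Semantic consistency theorem

**Theorem 3 (semantic consistency).** *Let $\Phi$ be unary and let $\Phi\vdash(C|C'):\mathcal P\approx\!\!>\mathcal Q\,[\varepsilon|\varepsilon']$ be valid. Fix a $\Phi$-interpretation and $\sigma|\sigma'\models_\pi\mathcal P$. If $C:\sigma\Downarrow\tau$ and $C':\sigma'\Downarrow\tau'$, then $\tau|\tau'\models_\pi\mathcal Q$. If $C$ does not diverge from $\sigma$, then $C$ is safe from $\sigma$ and $C'$ is safe from $\sigma'$.*

*Proof.* A split runs $C$ and then $C'$, each on its own state. Hence, in any world:

> **(Split)** $(C|C'):\sigma|\sigma'\Downarrow\tau|\tau'$ iff $C:\sigma\Downarrow\tau$ and $C':\sigma'\Downarrow\tau'$. The split can fault iff $C$ can fault, or $C$ can terminate and $C'$ can fault.

The first claim now follows from (Post). By (Safety), $C$ cannot fault. If it does not diverge either, then it terminates, so $C'$ cannot fault. ∎

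## 5 Soundness theorem

Say that $CC:\mathcal P\approx\!\!>\mathcal Q\,[\varepsilon|\varepsilon']$ ***holds in*** $w$ if its outcomes in $w$ satisfy (Safety), (Post) and (Write), and also the following *when $w$ is unary*.

> **(Read⁺)** If $\sigma|\sigma'$ and $\dot\sigma|\sigma'$ are $\mathcal P$-pairs with outcomes $\tau|\tau'$ and $\dot\tau|\tau'$, then $\sigma,\dot\sigma\Rightarrow\tau,\dot\tau\models\varepsilon$. The mirror image holds for $\varepsilon'$.

This strengthens (Read) by dropping the connection between the two initial refperms. It therefore applies to the two runs in either order.

A ***model*** of $\Phi$ is a world that defines exactly the procedures of $\Phi$, such that:

- for each unary hypothesis on $m$, $\varphi(m)$ is an interpretation of it;
- for each relational hypothesis $m:S$, the judgment $\lfloor m()\rfloor:S$ holds in the world.

In the second case, $m$ may be defined either by $\varphi$ or by code in the environments. A judgment is ***strongly valid*** if it holds in all models of its context.

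**Theorem 4 (soundness).**

*(a) Each rule takes strongly valid relational premises, and valid unary premises, to a strongly valid conclusion.*

*(b) Suppose $\Phi\vdash CC:\mathcal P\approx\!\!>\mathcal Q\,[\varepsilon|\varepsilon']$ is derivable from valid unary judgments. Then (Safety), (Post) and (Write) hold under every $\Phi$-interpretation. If $\Phi$ is unary, the judgment is valid, including (Read).*

The derivation in (b) may use relational hypotheses freely. Part (a) also gives (Read) for open judgments, in unary models that implement the relational hypotheses by code.

Part (b) follows from (a), because a $\Phi$-interpretation with empty environments is a model of $\Phi$. Indeed, if $\Phi$ has a relational hypothesis, this world is not unary, and the three required clauses are part of being an interpretation. If $\Phi$ has none, the world is unary and (Read⁺) gives (Read).

We prove (a) by going through the rules in a fixed model $w$. For (Read⁺) we treat the left side. The argument on the right is its mirror image, because only terminated runs are compared.

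### Two basic lemmas

**Lemma 5 (agreement).**

*(a) $Agree(\sigma,\dot\sigma,ftpt(F),\kappa)$ implies $\sigma(F)\sim_\kappa\dot\sigma(F)$.*

*(b) If $\varepsilon$ has framed reads, $Agree(\sigma,\dot\sigma,\varepsilon,\kappa)$ implies $Agree(\dot\sigma,\sigma,\varepsilon,\kappa^{-1})$.*

*(c) If $\sigma\to\tau\models\varepsilon$ and $rlocs(\sigma,\eta)\cap wlocs(\sigma,\varepsilon)=\varnothing$, then $Agree(\sigma,\tau,\eta,id)$.*

*(d) If $\sigma\to\tau\models\varepsilon$, $\sigma\models P$, and $\eta$ is $P/\varepsilon$-immune, then $\eta$ has the same $rlocs$ and $wlocs$ in $\sigma$ and $\tau$.*

*Proof.* Part (a) is by induction on $F$. Injective renaming commutes with equality, singletons and the set operations. For an image, the two regions correspond by induction and their fields agree by assumption.

For (b), part (a) shows that the regions in the reads of $\varepsilon$ correspond under $\kappa$. So $\kappa$ maps $rlocs(\sigma,\varepsilon)$ onto $rlocs(\dot\sigma,\varepsilon)$, and the agreements can be inverted.

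Part (c) holds because the locations in question are unchanged. For (d), apply (c) and then (a) to each region expression in $\eta$. ∎

**Lemma 6 (project and lift).** *In a unary world, let $CC$ have projections $L$ and $R$.*

*(a) If $CC:\sigma|\sigma'\Downarrow\tau|\tau'$, then $L:\sigma\Downarrow\tau$ and $R:\sigma'\Downarrow\tau'$. If $CC$ can reach a fault other than an alignment fault, then $L$ or $R$ can fault.*

*(b) If $CC$ is safe from $\sigma|\sigma'$, and $L:\sigma\Downarrow o$ and $R:\sigma'\Downarrow o'$, then $o,o'$ are states and $CC:\sigma|\sigma'\Downarrow o|o'$.*

*Proof.* Consider a configuration that is neither terminated nor about to take an alignment fault. It has one or two *active* sides:

- only the left, for a split with unfinished left command or for a left-only iteration;
- only the right, for any other split or for a right-only iteration;
- both, for a sync, let, conditional, joint iteration or loop exit;
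- for a sequence, those of its first unfinished component.

By the transition rules, its steps are exactly the ways to take one step of the projection on each active side, leaving an inactive side unchanged. The combined step faults iff one of these steps does. Projecting a run gives (a).

We prove (b) for all safe configurations, by induction on the total length of the two given runs. If the configuration is terminated, so are both projections, and we are done. Otherwise, being safe, it has an active side. Combine the first steps of the given runs on the active sides. By safety, this step leads to another safe configuration. Its projections begin the remainders of the two runs, so the induction hypothesis applies. ∎

Applying (a) and then (b) gives the following, in unary worlds.

> **(Exchange)** If $CC:\sigma|\sigma'\Downarrow\tau|\tau'$ and $CC:\dot\sigma|\dot\sigma'\Downarrow\dot\tau|\dot\tau'$, and $CC$ is safe from $\dot\sigma|\sigma'$, then $CC:\dot\sigma|\sigma'\Downarrow\dot\tau|\tau'$.

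### Soundness of rules rCall and rLink

Rule rCall holds by the definition of model.

For rLink, let $w^+$ be $w$ with $m$ bound to $B$ on the left and $B'$ on the right. It is unary iff $w$ is. Neither $B$, $B'$ nor any body in $w$ calls $m$. So the hypotheses of $\Phi$ remain true in $w^+$, and $\lfloor m()\rfloor$ has in $w^+$ the outcomes that $(B|B')$ has in $w$.

By the second premise, $w^+$ is therefore a model of $\Phi,m{:}S$. By the first premise, $DD:T$ holds in $w^+$. The outcomes of $DD$ in $w^+$ are those of the let biprogram in $w$, so the conclusion holds.

### Soundness of rule rWeave

Since $\Phi$ is unary, $w$ is a $\Phi$-interpretation with empty environments. The biprograms $CC$ and $DD$ have the same projections $L,R$, and $DD$ is safe from every $\mathcal P$-pair. By Lemma 6, each terminated run of $CC$ from such a pair is matched by a run of $DD$ with the same endpoints. This transfers (Post), (Write) and (Read⁺).

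For (Safety), fix a $\mathcal P$-pair. The termination conditions give each of $L,R$ some outcome. Pair any outcome of one with some outcome of the other, and apply Lemma 6(b) to $DD$: neither projection can fault. By Lemma 6(a), a faulting run of $CC$ must therefore end in an alignment fault. This fault occurs outside the split $(C|C')$ that was woven, since splits have no alignment faults.

Let $XX$ be the replacement for that split, and replay the faulting run in $DD$. Outside the split, take the same steps. This includes one-sided iterations, which execute equal projections. Whenever the run passes through the split, from $\upsilon|\upsilon'$ to $\tau|\tau'$, the replay has arrived at $XX$ in $\upsilon|\upsilon'$. Since $DD$ is safe, $XX$ is safe from there. By (Split) and Lemma 6(b), in the current environments, $XX$ can also reach $\tau|\tau'$. So $DD$ reaches the same alignment fault, a contradiction.

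### Soundness of the structural and conditional rules

**rEmb, rEqu.** These follow from (Split). In rEmb, the commands call only the unary hypotheses and their own local procedures. So the unary premises apply whatever else $w$ defines, and each clause follows from its unary counterpart.

**rIf, rIf4.** From a given $\mathcal P$-pair, the biprogram has the outcomes of the premise selected by the tests. For rIf this uses the side condition, and for rIf4 it uses (Split). This gives the first three clauses. For (Read⁺), the two runs have the same initial right state, and their left states may be assumed to agree on $\varepsilon,ftpt(E)$. By Lemma 5(a) they select the same premise, which then applies.

**rConseq.** Every clause is monotone in the required way. In particular, agreement on more locations implies agreement on fewer.

**rFrame.** Only $\mathcal R$ in the postcondition is new. By (Write) and Lemma 5(c), the initial and final states agree on $\eta|\eta'$. The framing judgment then gives $\mathcal R$.

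**rLater.** The $\diamond\mathcal P$-pairs are exactly the $\mathcal P$-pairs, so only (Post) needs attention. Apply the premise to the extension of $\pi$ that witnesses $\diamond\mathcal P$. The same extension witnesses $\diamond\mathcal Q$.

### Composing read effects

Write $(\sigma,\dot\sigma,\kappa)\sqsubseteq(\tau,\dot\tau,\lambda)$ if $\tau$ succeeds $\sigma$, the refperm $\lambda$ extends $\kappa$, and
$$Dis(\tau,\dot\tau,\lambda)\subseteq Dis(\sigma,\dot\sigma,\kappa)\setminus written(\sigma,\tau).$$
That is, every final disagreement is an old disagreement at an unchanged location. This relation is reflexive and transitive, and it implies the conclusion of allowed dependence.

**Lemma 7 (disagreement shrinks).** *Let $\varepsilon$ have framed reads, and let $\tau,\dot\tau$ succeed $\sigma,\dot\sigma$. Suppose $\sigma,\dot\sigma\Rightarrow\tau,\dot\tau\models\varepsilon$ and $\dot\sigma,\sigma\Rightarrow\dot\tau,\tau\models\varepsilon$. If $Agree(\sigma,\dot\sigma,\varepsilon,\kappa)$, then $(\sigma,\dot\sigma,\kappa)\sqsubseteq(\tau,\dot\tau,\lambda)$ for some $\lambda$.*

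*Proof.* The first dependence gives $\lambda\supseteq\kappa$ under which written and fresh locations agree. It remains to treat an unwritten location $\ell$ of $\sigma$ outside $Dis(\sigma,\dot\sigma,\kappa)$. Put $v=\sigma(\ell)=\tau(\ell)$, so that $v\sim_\kappa\dot\sigma(\kappa\ell)$. We show $v\sim_\kappa\dot\tau(\kappa\ell)$.

This is clear if $\kappa\ell\notin written(\dot\sigma,\dot\tau)$. Otherwise, the second dependence and Lemma 5(b) give $\lambda'\supseteq\kappa^{-1}$ with $\dot\tau(\kappa\ell)\sim_{\lambda'}\tau(\ell)=v$. All non-null references in $v$ lie in the domain of $\kappa$, where $\lambda'^{-1}$ coincides with $\kappa$. The claim follows. ∎

**Lemma 8 (first stage).** *In a unary world, suppose $BB:\mathcal P\approx\!\!>\mathcal R\,[\varepsilon|\varepsilon']$ holds and $DD$ is safe from all $\mathcal R$-pairs. Let $\sigma|\sigma'$ and $\dot\sigma|\sigma'$ be $\mathcal P$-pairs with $Agree(\sigma,\dot\sigma,\varepsilon,\kappa)$, and suppose*
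$$BB:\sigma|\sigma'\Downarrow\upsilon|\upsilon',\qquad DD:\upsilon|\upsilon'\Downarrow\tau|\tau',\qquad BB;DD:\dot\sigma|\sigma'\Downarrow\dot\tau|\tau'.$$
*Then there are $\dot\upsilon,\lambda$ such that $\dot\upsilon|\upsilon'$ is an $\mathcal R$-pair, $DD:\dot\upsilon|\upsilon'\Downarrow\dot\tau|\tau'$, and $(\sigma,\dot\sigma,\kappa)\sqsubseteq(\upsilon,\dot\upsilon,\lambda)$.*

*Proof.* Let the third run pass through $\dot\upsilon|\dot\upsilon'$ at the semicolon. By (Exchange), $BB:\dot\sigma|\sigma'\Downarrow\dot\upsilon|\upsilon'$, so $\dot\upsilon|\upsilon'$ is an $\mathcal R$-pair. By (Exchange) again, $DD:\dot\upsilon|\upsilon'\Downarrow\dot\tau|\tau'$. The two runs of $BB$ now have the same endpoints on the right. Apply (Read⁺) to them in both orders, and then Lemma 7. ∎

**Lemma 9 (guards).** *Let $\mathcal G$ be independent of $\pi$, with $\mathcal Q\models\varepsilon|\varepsilon'\ \mathsf{frm}\ \mathcal G$, where $\varepsilon$ has framed reads. If $\sigma|\sigma'$ and $\dot\sigma|\sigma'$ are $\mathcal Q$-pairs and $Agree(\sigma,\dot\sigma,\varepsilon,\kappa)$, then $\mathcal G$ has the same truth value at both.*

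*Proof.* Suppose $\mathcal G$ holds at $\sigma|\sigma'$. Rename $\dot\sigma$ by a permutation of references that extends $\kappa^{-1}$. The resulting state $\ddot\sigma$ satisfies $Agree(\sigma,\ddot\sigma,\varepsilon,id)$. By framing, $\mathcal G$ holds at $\ddot\sigma|\sigma'$. Renaming back and using independence, it holds at $\dot\sigma|\sigma'$. The converse follows by Lemma 5(b). ∎

### Soundness of rules rSeq and rWh

**rSeq.** Splitting a run at the semicolon gives (Safety) and (Post). By Lemma 5(d), $\varepsilon_2$ designates the same locations in the intermediate state as in the initial state, and likewise $\varepsilon_2'$. This gives (Write).

For (Read⁺), take two runs as in that clause, with $Agree(\sigma,\dot\sigma,(\varepsilon_1,\varepsilon_2),\kappa)$. Lemma 8 supplies $(\upsilon,\dot\upsilon,\lambda)$, and runs of $DD$ from the $\mathcal R$-pairs $\upsilon|\upsilon'$ and $\dot\upsilon|\upsilon'$. The locations read by $\varepsilon_2$ are unchanged and the disagreement set has not grown, so $Agree(\upsilon,\dot\upsilon,\varepsilon_2,\lambda)$. Apply (Read⁺) for $DD$ in both orders, then Lemma 7, then transitivity of $\sqsubseteq$.

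**rWh.** By rConseq, we may take all three premises to have effect $\varepsilon|\varepsilon'$. Suppose $\mathcal Q$ holds for $\pi$. Side condition 1 excludes an alignment fault. So $W$ either exits or steps to $BB;W$, where $BB$ is the biprogram of some premise. That premise's precondition holds for $\pi$, since the guards are independent of it.

Induction on the number of completed iterations gives (Safety) and (Post). By Lemma 5(d), the locations designated by $\varepsilon|\varepsilon'$ are the same at each return to the loop head. This gives (Write).

For (Read⁺), take runs of $W$ from $\mathcal Q$-pairs $\sigma|\sigma'$ and $\dot\sigma|\sigma'$ to $\tau|\tau'$ and $\dot\tau|\tau'$, with $Agree(\sigma,\dot\sigma,(\varepsilon,ftpt(E)),\kappa)$. We show that $(\sigma,\dot\sigma,\kappa)\sqsubseteq(\tau,\dot\tau,\lambda)$ for some $\lambda$, by induction on the number of iterations in the first run.

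By Lemmas 5(a) and 9, each of $E,E',\mathcal G,\mathcal G'$ has the same value at the two initial pairs. If both runs exit, use reflexivity. Otherwise both step to the same $BB;W$. We already know that $W$ is safe from $\mathcal Q$-pairs, so Lemma 8 applies. It gives $(\sigma,\dot\sigma,\kappa)\sqsubseteq(\upsilon,\dot\upsilon,\kappa_1)$, and runs of $W$ from the $\mathcal Q$-pairs $\upsilon|\upsilon'$ and $\dot\upsilon|\upsilon'$, the first with one iteration fewer.

The locations read by $\varepsilon$ are unchanged, $ftpt(E)$ reads only variables, and the disagreement set has not grown. So agreement on $\varepsilon,ftpt(E)$ persists. The induction hypothesis and transitivity complete the proof of Theorem 4. ∎

### Rules stated in the report's prose

The conjunction rule evidently preserves strong validity.

The allocation axiom $\lfloor x:=\mathsf{new}\,K\rfloor:\mathit{true}\approx\!\!>\diamond(x\mathrel{\ddot=}x)$, with effect $\mathsf{wr}\,x,\mathsf{rd}\,\mathsf{alloc},\mathsf{wr}\,\mathsf{alloc}$, is strongly valid. It cannot fault and writes only $x$ and $\mathsf{alloc}$. For (Post), add the pair of new objects to $\pi$. For (Read⁺), adding the two new objects to $\kappa$ makes $x$, $\mathsf{alloc}$ and the default-valued new fields agree.

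The disjunction rule preserves the first three clauses, but not (Read). For example, $(x:=h|\mathsf{skip})$ has effect $[\mathsf{wr}\,x|\,]$ under $\triangleleft(h=0)$ and under $\triangleleft(h=1)$, but not under their disjunction. Deleting (Read⁺) throughout our proof shows that derivations using this rule still guarantee the first three clauses.

We do not treat the rules that the report only sketches, such as masking and transitivity.

## 6 Related work

The logic and both theorems are due to Banerjee, Naumann and Nikouei [1]. Lemma 6 is a version of their trace correspondence lemmas, restricted to runs that have outcomes. This restriction suffices, and it removes the need for schedules and for reasoning about divergence. The safety half of Theorem 3 is argued as they argue it. Lemma 5 collects standard facts of region logic [3, 4]. Lemma 7 recasts the preservation-of-agreement lemma quoted in [1] and developed in [4]. The idea of using dependence in both directions comes from there.

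Banerjee, Nagasamudram, Naumann and Nikouei [2] extend the logic with encapsulation, and give detailed soundness proofs for a revised judgment. Their linking rule has additional unary premises and requires a let-free client. Encapsulation constrains intermediate steps, whereas our argument concerns outcomes, so we make no claim about that extension.

Treating a hypothesis as a correctness statement about a call is familiar from Hoare logics for procedures, as in von Oheimb [5] and Nipkow [6]. We adapt it by letting models range over code environments as well as interpretations.

The property in Lemma 6(b) is known as adequacy. Nagasamudram and Naumann [7] study it for product automata. Antonopoulos et al. [8] derive relational rules algebraically from commutation of left and right actions, which is also the principle behind (Exchange). Nagasamudram et al. [9] give a big-step semantics, with failure, for products of simple imperative programs. These three developments do not treat the read effects and linking rule considered here. We know of no earlier account of Propositions 1 and 2.

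## 7 Conclusion

Soundness of the logic reduces to three facts. Linking extends a model of the hypotheses. A safe biprogram realizes every pair of outcomes of its projections. Allowed dependence makes disagreement shrink.

These give the original notion of validity for all derivable judgments with unary contexts, and all clauses except (Read) for the others. Proposition 1 shows that this exception cannot be removed without changing the report's definitions, since its interpretations allow the outcome on one side to depend on the state of the other.
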